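\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{HS}{Herzog--Sch\"onheim Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\ord}{\operatorname{ord}}

\title{A Short Proof of Sun's Theorem on Uniform Covers of Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20D60; Secondary 11B25, 20D20, 20D35}

\begin{document}

\begin{abstract}
Suppose that left cosets $a_1G_1,\ldots,a_kG_k$ of subnormal subgroups of a group $G$, not all equal to $G$, cover every element of $G$ equally often. Z.-W. Sun proved that some index $[G:G_i]$ is repeated, and he bounded the least index and the prime divisors of the indices in terms of the largest multiplicity $M$ of an index. We give a short proof of his whole theorem, including its solvable case, by counting modulo $p$ on the cosets of a Sylow $p$-subgroup. The lower bound for $M$ comes out slightly sharper, and the bound $O(M\log^2M)$ for the logarithm of the least index becomes $O(\log^2M)$.
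\end{abstract}

\maketitle

\section{Introduction}

Let $G_1,\ldots,G_k$ be subgroups of a group $G$. A system of left cosets
\begin{equation}\label{A}
\mathcal A=\{a_iG_i\}_{i=1}^k
\end{equation}
is a \emph{uniform cover} of $G$ if there is an $m\ge1$ such that each $x\in G$ lies in $a_iG_i$ for exactly $m$ values of $i$. It is \emph{nontrivial} if some $G_i$ is proper, and it is a \emph{partition} if $m=1$. The indices in a uniform cover are always finite (see Remark~\ref{rem:forms}). We write
\[
n_i=[G:G_i],\qquad N=\operatorname{lcm}(n_1,\ldots,n_k),
\]
and number the cosets so that $n_1\le\cdots\le n_k$.

For a nontrivial partition of $\Z$, a classical theorem of Davenport, Mirsky, Newman and Rado gives $n_{k-1}=n_k$. Burshtein \cite{Bu} conjectured a lower bound for the largest multiplicity of a modulus in terms of the primes dividing $N$, and Simpson \cite{Si} proved a sharper one. For general groups the basic problem was posed in 1974 in \cite{HS}.

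\begin{HS}
Every nontrivial partition \eqref{A} of a group has $n_i=n_j$ for some $i\ne j$.
\end{HS}

Berger, Felzenbaum and Fraenkel settled this for finite nilpotent groups \cite{BFF1} and for pyramidal groups \cite{BFF2}, with a bound of Burshtein's type. In 2004 Sun \cite{Su} extended their results to uniform covers, and to subnormal subgroups of arbitrary groups. Recent preprints treat partitions of simple and symmetric groups \cite{GM}, solvable groups \cite{Me} and almost simple groups \cite{OH}. Their main theorems do not cover uniform covers or give Sun's estimates, and \cite{Me} relies on Sun's bound for unions of cosets.

Our purpose is to give a short proof of Sun's main result \cite[Theorem 4.3]{Su}. The complete statement, with two improvements, is Theorem~\ref{main} below. It contains the following.

\begin{theorem}\label{simple}
Let \eqref{A} be a nontrivial uniform cover of $G$ with all the $G_i$ subnormal, and suppose that no value occurs more than $M$ times among $n_1,\ldots,n_k$. Then $M$ is at least the least prime divisor of $N$, and $\log n_1=O(\log^2M)$.
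\end{theorem}

The idea is to fix a prime $p\mid N$ and project the cover onto the right cosets of a Sylow $p$-subgroup, which need not be normal. Keep only those $a_iG_i$ whose index contains the highest power of $p$. A congruence shows that their images cover each point of their union at least $p$ times. A count of roots of unity shows that this union is large. Comparing the two facts produces a repeated index.

The proof in \cite{Su} passes through eleven lemmas and three auxiliary theorems. We retain one of its ideas, the induction through a maximal normal subgroup (see Remark~\ref{rem:union}). We do not need its lemmas on cores and Hall subgroups, its measure on sets of divisors, its density formula, its inequality for unions of cosets invariant under a subgroup \cite[Theorem 3.2]{Su}, or its analysis of truncated Euler products. The bound on multiplicities uses nothing deeper than Sylow's theorems. For the asymptotic estimates we use, as Sun does, Mertens' theorem and the prime number theorem \cite[Theorems 2.7 and 6.9]{MV}: for $x\ge2$,
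\begin{equation}\label{primes}
\prod_{q\le x}\Bigl(1-\frac1q\Bigr)^{-1}=e^\gamma\log x+O(1),
\qquad
\pi(x)=\frac{x}{\log x}\Bigl(1+O\Bigl(\frac1{\log x}\Bigr)\Bigr).
\end{equation}

Throughout, $p$ and $q$ denote primes, $\gamma$ is Euler's constant and $\varphi$ is Euler's function. The symbol $O(f)$ stands for a quantity bounded in absolute value by an absolute constant times $|f|$. Once $p$ is fixed, $\ord_pn$ is the exponent of $p$ in a positive integer $n$, and
\[
n'=n/p^{\ord_pn}
\]
is the part of $n$ prime to $p$. Groups act on the right.

Section 2 computes the sizes of certain orbits, Section 3 bounds their unions from below, and Section 4 applies both results to uniform covers.

\section{A Lemma on Sylow Subgroups}

In this section and the next, $G$ is a finite group and $p$ is a fixed prime. By a \emph{Sylow $G$-set} we mean a set of $|G|'$ points on which $G$ acts transitively. Its point stabilizers are Sylow $p$-subgroups of $G$. The right cosets of a Sylow $p$-subgroup form such a set.

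\begin{lemma}\label{sylow}
Let $\Omega$ be a Sylow $G$-set and $L$ a subgroup of $G$. Suppose that $L$ is subnormal, or that $[G:L]<p$, or that $G$ has a normal Sylow $p$-subgroup. Then every orbit of $L$ on $\Omega$ has $|L|'$ points, and so is a Sylow $L$-set.
\end{lemma}

\begin{proof}
The $L$-orbit of a point with stabilizer $P$ has $[L:L\cap P]$ points. If $LP$ is a subgroup, this number equals $[LP:P]$ and is prime to $p$. It is then $|L|'$, because $L\cap P$ is a $p$-group.

Now $LP$ is a subgroup if $P$ or $L$ is normal. It is also a subgroup if $[G:L]<p$, since then $[P:P\cap L]\le[G:L]<p$ forces $P\subseteq L$. For subnormal $L$, apply the normal case at each step of a subnormal chain from $G$ down to $L$.
\end{proof}

\begin{remark}
The subnormal case is the well-known fact that a Sylow subgroup meets a subnormal subgroup in a Sylow subgroup of the latter; see, e.g., \cite{Ke}.
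\end{remark}

\section{On Unions of Orbits}

Call a subgroup $L$ \emph{admissible} in $G$ if $L$ is subnormal in $G$ or $G$ is solvable. For a subset $X$ of a Sylow $G$-set, put
\[
S_G(X)=\bigcup_L\,\{z\in\mathbb C: z^{|L|'}=1\},
\]
where $L$ runs over the admissible subgroups of $G$ that have an orbit contained in $X$. This is a finite set of roots of unity, closed under taking powers.

\begin{theorem}\label{union}
For every subset $X$ of a Sylow $G$-set $\Omega$ we have $|S_G(X)|\le|X|$.
\end{theorem}

\begin{proof}
We argue by induction on $|G|$. If $G$ is trivial, then $S_G(\emptyset)=\emptyset$ and $S_G(\Omega)=\{1\}$. Otherwise let $K$ be a maximal proper normal subgroup of $G$, and put $h=[G:K]'$. By Lemma~\ref{sylow}, $K$ has exactly $h$ orbits $\Omega_1,\ldots,\Omega_h$, and each is a Sylow $K$-set. Put
\[
S_j=S_K(X\cap\Omega_j),\qquad R=S_1\cap\cdots\cap S_h.
\]

Let $z\in S_G(X)$. Thus $z^{|L|'}=1$ for an admissible $L$ with an orbit $Y\subseteq X$. The subgroup $L\cap K$ is admissible in $K$. Moreover $LK/K$ is subnormal in the simple group $G/K$ (which is abelian if $G$ is solvable). So there are two cases.

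\emph{Case} 1. $L\subseteq K$. Then $Y$ lies in some $\Omega_j$, and $z\in S_j$.

\emph{Case} 2. $LK=G$. Then $YK=\Omega$, so $Y$ meets every $\Omega_j$. Hence every $X\cap\Omega_j$ contains an orbit of $L\cap K$. As $|L|'=h|L\cap K|'$, we get $z^h\in R$.

Since $z\in R$ implies $z^h\in R$, in both cases either $z^h\in R$ or $z\in S_j\setminus R$ for some $j$. Exactly $h|R|$ complex numbers have their $h$th power in $R$. Therefore
\[
|S_G(X)|\le h|R|+\sum_{j=1}^h\bigl(|S_j|-|R|\bigr)=\sum_{j=1}^h|S_j|
\le\sum_{j=1}^h|X\cap\Omega_j|=|X|,
\]
where the last inequality is the induction hypothesis.
\end{proof}

\begin{remark}\label{rem:union}
Theorem~\ref{union} is an analogue for orbits of the bounds on unions of cosets due to Rogers for $\Z$ (see \cite[pp.~242--244]{HR}), to Berger, Felzenbaum and Fraenkel \cite[Lemma IV]{BFF2}, and to Sun \cite[Theorem 3.1]{Su}. The division into two cases and the shape of the final count follow Sun's proof. Here the fact that $z\mapsto z^h$ is $h$-to-one takes the place of the lemmas on the totient measure used there.
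\end{remark}

\section{On Multiplicities in Uniform Covers}

\begin{theorem}\label{mult}
Let \eqref{A} be a uniform cover of a finite group $G$, and let $p$ be a prime divisor of $N$. Suppose that every $G_i$ with $n_i\ge p$ is subnormal, or that $G$ is solvable and has a normal Sylow $p$-subgroup. Then $N$ has a divisor $d$, prime to $p$, such that $N/d$ occurs at least $p\,\varphi(d)/d$ times among $n_1,\ldots,n_k$.
\end{theorem}

\begin{proof}
Let $\Omega$ be the set of right cosets of a Sylow $p$-subgroup $P$ of $G$. Those that meet $a_iG_i$ form the $G_i$-orbit $Y_i=\{Pa_ig:g\in G_i\}$, and $|Y_i|=|G_i|'$ by Lemma~\ref{sylow}. The fibres of the map $g\mapsto Pa_ig$ from $G_i$ onto $Y_i$ have equal size. So each $\omega\in Y_i$ contains exactly $|G_i|/|G_i|'=|P|\,p^{-\ord_pn_i}$ elements of $a_iG_i$. Each of the $|P|$ elements of a coset $\omega$ is covered $m$ times, and hence
\begin{equation}\label{fibre}
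\sum_{i:\ \omega\in Y_i}p^{-\ord_pn_i}=m\qquad\text{for every }\omega\in\Omega.
\end{equation}

Put $\alpha=\ord_pN\ge1$ and
\[
I=\{i:\ord_pn_i=\alpha\},\qquad X=\bigcup_{i\in I}Y_i.
\]
Multiply \eqref{fibre} by $p^\alpha$ and reduce modulo $p$. This shows that the number of $i\in I$ with $\omega\in Y_i$ is divisible by $p$. For $\omega\in X$ that number is therefore at least $p$, so
\begin{equation}\label{upper}
\sum_{i\in I}|Y_i|\ge p|X|.
\end{equation}

The set $D=\{N/n_i:i\in I\}$ is nonempty, and its elements are prime to $p$. Put $t=(|G|/N)'$. If $n_i=N/d$ with $d\in D$, then $i\in I$ and $|Y_i|=|G_i|'=td$. Also $G_i$ is admissible, because $n_i\ge p$. Hence $S_G(X)$ contains the $t\varphi(d)$ numbers $z$ for which $z^t$ is a primitive $d$th root of unity. Different values of $d$ give disjoint sets of such numbers, so Theorem~\ref{union} yields
\begin{equation}\label{lower}
|X|\ge t\sum_{d\in D}\varphi(d).
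\end{equation}
Let $c_d$ be the number of $i$ with $n_i=N/d$. By \eqref{upper} and \eqref{lower},
\[
\sum_{d\in D}c_d\,d\ge p\sum_{d\in D}\varphi(d).
\]
Thus $c_d\,d\ge p\,\varphi(d)$ for some $d\in D$.
\end{proof}

\begin{remark}
The multiplicity obtained is at least $p\prod_{q\mid N,\,q\ne p}(1-1/q)$. For partitions of $\Z$ this is Simpson's bound \cite{Si}. Sun \cite[Theorem 4.2]{Su} proved it for uniform covers of cyclic groups, also by singling out the indices with the highest power of $p$. In his Theorem 4.3 the leading factor is $p-1$ instead of $p$. For nilpotent groups, the use of Sylow subgroups as coordinates goes back to \cite{BFF1}. Counts like \eqref{fibre} inside a coset of a \emph{normal} subgroup occur in \cite{Me} and \cite[Lemma 2.3]{OH}.
\end{remark}

We now deduce Sun's theorem. The first bound in (i) and the first bound in (iv) are stronger than his.

\begin{theorem}\label{main}
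Let \eqref{A} be a nontrivial uniform cover of an arbitrary group $G$, and suppose that no value occurs more than $M$ times among $n_1\le\cdots\le n_k$, where $M$ is a positive integer. Denote by $p_*$ and $p^*$ the least and the greatest prime divisor of $N$, and by $H$ the largest normal subgroup of $G$ inside $\bigcap_iG_i$. Assume one of the following.
\begin{itemize}
\item[(a)] Every $G_i$ with $n_i\ge p^*$ is subnormal in $G$.
\item[(b)] $G/H$ is solvable and has a normal Sylow subgroup for the greatest prime dividing $|G/H|$.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[(i)] Some multiple of $p^*$ occurs among the indices at least
$p^*\prod_{q\mid N,\,q\ne p^*}(1-1/q)$ times, and hence at least
\[
1+\Bigl\lfloor p^*\prod_{q\mid N}\Bigl(1-\frac1q\Bigr)\Bigr\rfloor\ge p_*
\]
times. In particular $M\ge p_*\ge2$.
\item[(ii)] $p^*<e^\gamma M\log M+O(M\log\log M)$.
\item[(iii)] $N$ has at most $e^\gamma M+O(M/\log M)$ distinct prime divisors.
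\item[(iv)] $\log n_1=O(\log^2M)$. In particular,
\[
\log n_1\le\frac{e^\gamma}{\log2}M\log^2M+O(M\log M\log\log M).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Write $p=p^*$. The subgroup $H$ has finite index, and passing to $G/H$ preserves the uniform cover, its indices and the hypotheses. So we may take $G$ finite and $H$ trivial.

In case (b), let $\ell$ be the greatest prime dividing $|G|$ and $Q$ the normal Sylow $\ell$-subgroup. Since $H$ is trivial, some $G_i$ does not contain $Q$. Then $\ell$ divides $[Q:Q\cap G_i]=[QG_i:G_i]$, which divides $n_i$. As $N$ divides $|G|$, we get $\ell=p$. Thus Theorem~\ref{mult} applies in both cases.

(i) Take $d$ from Theorem~\ref{mult}. Then $p$ divides $N/d$, and this index occurs at least
\[
p\prod_{q\mid d}\Bigl(1-\frac1q\Bigr)\ge p\prod_{q\mid N,\ q\ne p}\Bigl(1-\frac1q\Bigr)
\]
times. Its multiplicity is therefore an integer strictly greater than
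\[
p\prod_{q\mid N}\Bigl(1-\frac1q\Bigr)\ge p\prod_{j=p_*}^{p}\frac{j-1}{j}=p_*-1.
\]

(ii) By (i) and \eqref{primes},
\begin{equation}\label{pM}
p<M\prod_{q\le p}\Bigl(1-\frac1q\Bigr)^{-1}=M\bigl(e^\gamma\log p+O(1)\bigr).
\end{equation}
Since $\log p=O(\sqrt p)$, this gives $p=O(M^2)$, and so $\log p=O(\log M)$. Now \eqref{pM} gives $p=O(M\log M)$, that is, $\log p\le\log M+\log\log M+O(1)$. Inserting this in \eqref{pM} proves (ii).

(iii) The number in question is at most $\pi(p)$, so we may assume $p>M$. Then \eqref{pM} gives $p/\log p\le e^\gamma M+O(M/\log M)$, while \eqref{primes} gives $\pi(p)=(p/\log p)(1+O(1/\log M))$. Together these prove (iii).

(iv) Define $\varepsilon\in(0,1)$ by $p^\varepsilon=3/2$. For each prime $q\le p$,
\[
1-q^{\varepsilon-1}\ge1-\frac3{2q}\ge\Bigl(1-\frac1q\Bigr)^2.
\]
Counting the elements of $G$ gives $\sum_i1/n_i=m\ge1$. No $n_i$ has a prime factor above $p$, and no value occurs more than $M$ times. Hence
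\[
n_1^\varepsilon\le\sum_{i=1}^kn_i^{\varepsilon-1}
\le M\prod_{q\le p}\bigl(1-q^{\varepsilon-1}\bigr)^{-1}
\le M\prod_{j=2}^p\Bigl(\frac{j}{j-1}\Bigr)^2=Mp^2.
\]
Since $\log p=O(\log M)$, we conclude that
\[
\log n_1\le\frac{\log p\cdot\log(Mp^2)}{\log(3/2)}=O(\log^2M).\qedhere
\]
\end{proof}

\begin{remark}
The argument for (iv) is Rankin's trick \cite{Ra}, a standard tool in work on covering systems; see, e.g., \cite{DGWWX}. For covers of $\Z$, uniform or not, the stronger estimate $\log n_1=O(\log^2(M+1)/\log\log(M+2))$ is known \cite[Theorem 3]{KKL}.
\end{remark}

\begin{remark}\label{rem:forms}
We add two points about the statement.

First, the indices are automatically finite. Let $F$ be the intersection of $G$ and all the $G_i$ of finite index. The number of members of $\mathcal A$ of finite index that contain $x$ depends only on $xF$. By uniformity, the same is true of the members of infinite index. If there were any of the latter, they would cover a left coset of $F$, and finitely many left translates of them would cover $G$. But by Neumann's lemma \cite{Ne}, no group is a finite union of cosets of subgroups of infinite index.

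Second, Sun also states (b) in an equivalent form: $G/H$ has a composition series with factors of prime order, those of the greatest order $\ell$ coming at the bottom. Under (b), such a series is obtained by refining the chain through the normal Sylow $\ell$-subgroup. Conversely, such a series shows that $G/H$ is solvable and has a subnormal Sylow $\ell$-subgroup. By Lemma~\ref{sylow} with $p=\ell$, this subgroup fixes each of its own right cosets, so it is normal.
\end{remark}

\begin{remark}
The repeated index need not be the largest one. Let $G=V\times W$ with $V=(\Z/2\Z)^2$ and $W=(\Z/3\Z)^2$. Let $E$ be the trivial subgroup, $A_1,A_2,A_3$ the subgroups of order $2$, and $B_1,\ldots,B_4$ those of order $3$. Their indicator functions satisfy
\[
\chi_E+\chi_W+\sum_{j=1}^3\chi_{A_j}=\chi_V+\chi_W+3\chi_E=\chi_V+\sum_{j=1}^4\chi_{B_j}.
\]
So $E,W,A_1,A_2,A_3$, together with all cosets of $V,B_1,\ldots,B_4$ that miss the identity, cover each element of $G$ exactly five times. The largest index, $36$, occurs once. Thus Conjecture 4.1 of \cite{Su}, which would require it to occur at least twice, fails as stated. The example does not decide the case of partitions.
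\end{remark}

\end{document}
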